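# The trefoil and the figure-eight are the only 3-superbridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Jeon and Jin that $3_1$ and $4_1$ are the only knots of superbridge index 3. More strongly, they are the only nontrivial knots of geometric degree at most 6. We also show that knots of superbridge index at most 4 have bounded twist number, so infinitely many 2-bridge knots have superbridge index 5. Finally, we prove a second conjecture of Jeon and Jin: every $n\ge4$ is the superbridge index of infinitely many knots.

## 1. Introduction

Knots are piecewise smooth simple closed curves in $\mathbb R^3$, and knot types are named up to mirror image. For a knot $\gamma$, let $sb(\gamma)$ be the largest number of local maxima of a linear function on $\gamma$, a plateau counting once. Let $d(\gamma)$ be the largest number of times a plane meets $\gamma$. Minimizing over a knot type $K$ gives Kuiper's *superbridge index* $sb[K]$ and the *geometric degree* $d[K]$. They satisfy $d[K]\le 2\,sb[K]$ [2, 8]. We write $b[K]$ for the bridge index.

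### Previous results

Kuiper [8] proved that $sb[K]>b[K]$ for nontrivial $K$, so $sb[K]\ge3$. He also proved $sb[T_{p,q}]=\min(2p,q)$ for torus knots with $2\le p<q$.

The knots $3_1$ and $4_1$ have superbridge index 3, and Jeon and Jin conjectured that no others do (see [2, §1]). Using quadrisecants, they showed that there are finitely many such knots [5] and listed the candidates [6]. The knot $8_7$ was removed from their list in [14]. This left nine undecided knots [15]:
$$5_2,\ 6_1,\ 6_2,\ 6_3,\ 7_2,\ 7_3,\ 7_4,\ 8_4,\ 8_9. \tag{1}$$
(As I recall it, the preprint [12] claimed index 3 for $5_2$ and $6_2$. The later tables [15] treat both cases as open, and Theorem A excludes them.)

The best general upper bound in terms of bridge index is $sb[K]\le3b[K]-1$, due to Adams et al. [2]. Thus 2-bridge knots have index 3, 4 or 5. To my knowledge, none had been shown to have index 5.

Torus knots realize each even index $n\ge4$ infinitely often. Jeon and Jin conjectured that each odd index $n\ge5$ is also realized by infinitely many knots [5, Conjecture 1].

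### New results

**Theorem A.** *A nontrivial knot with $d[K]\le6$ is a trefoil or the figure-eight knot. In particular, $sb[K]=3$ if and only if $K$ is $3_1$ or $4_1$.*

All prime knots with at most eight crossings are known to have $sb\le4$ [15, Appendix A]. So Theorem A completes that part of the table.

**Corollary.** *The nine knots in (1) have superbridge index 4. Every prime knot with five to eight crossings has superbridge index 4 and geometric degree 8.*

**Theorem B.** *Every knot with $sb[K]\le4$ has a diagram with at most $10^8$ twist regions. Every 2-bridge knot whose standard alternating diagram has at least $10^{10}$ twist regions has superbridge index exactly 5.*

Hence the bound $3b-1$ is sharp for $b=2$. The constants are not optimized.

**Theorem C.** *For every $n\ge4$ there are infinitely many knots with superbridge index $n$.*

### The method

The starting point is an idea from *The spiral index of knots* [1, §§3–4]. The number of extrema of a plane curve, as a function of direction, jumps only at normals to inflection points. If a topological lower bound and an assumed upper bound pinch this function, the projection must be a spiral. Spirals with few turns are rigid enough to classify.

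We apply this pinching to the sphere of planes through a point. From a point of the second hull [4] of a knot of degree 6, the intersection count is pinched between 4 and 6. Its jump locus is the dual curve of the radial projection; compare [3], which treats the tangent indicatrix. We show that the pinching leaves the radial projection at most four crossings.

The count uses integration with respect to Euler characteristic [16]. It is in the spirit of the formulas of Fabricius-Bjerre and Weiner, and of Sz.-Nagy's curves of maximal index. Theorems B and C follow from further counts of sign changes.

## 2. Sign changes and general position

Let $f$ be a real function on a circle, or a cyclic sequence. Its number of *sign changes* $V(f)$ is the supremum of the even numbers $2k$ for which $f$ is alternately positive and negative at some $2k$ cyclically ordered points. The condition $V(f)\ge2k$ is open.

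For a closed curve $\gamma$, put
$$d_0(\gamma)=\sup\{V(\ell\circ\gamma):\ \ell:\mathbb R^3\to\mathbb R\text{ affine}\}.$$
Then $d_0(\gamma)\le d(\gamma)$ and $d_0(\gamma)\le2\,sb(\gamma)$.

For a polygon $P$ with vertices $v_i$ and edge vectors $e_i$, where $i\in\mathbb Z/N$, we have
$$V(\ell\circ P)=V\big((\ell(v_i))_i\big),\qquad 2\,sb(P)=\max_w V\big((w\cdot e_i)_i\big).$$
The maximum is attained at some $w$ for which no entry vanishes.

Passing to an inscribed polygon does not increase any $V(\ell\circ\gamma)$, and does not increase $sb$ [5, Lemma 3]. Every knot of finite total curvature has an isotopic inscribed polygon [11]. We may therefore work with polygons.

**Lemma 1.** *A nontrivial polygonal knot can be replaced by an isotopic one, without increasing $d_0$ or $sb$, so that:*

*(a) no four vertices are coplanar;*

*(b) any three edge vectors are linearly independent.*

*Proof.* Slide a vertex a short distance along an incident edge. The result is an isotopic inscribed polygon. Consider either cyclic sequence $u_i=(v_i,1)\in\mathbb R^4$ or $u_i=e_i\in\mathbb R^3$. Up to positive rescaling of the vectors, slides realize every move
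$$u_i\mapsto u_i+\varepsilon u_{i\pm1}\qquad(\varepsilon>0\text{ small}).$$
The knot is not planar, so the sequence spans its ambient space $\mathbb R^r$.

Suppose the smallest dependent subfamily has size $k\le r$, and let $L\ne\mathbb R^r$ be its span. Some $u_i\in L$ has a neighbour $u_j\notin L$. Choose $k-1$ other members of the sequence in $L$. By minimality they form a basis of $L$. The move $u_i\mapsto u_i+\varepsilon u_j$ makes these $k$ vectors independent, and for small $\varepsilon$ every independent subfamily stays independent.

So finitely many arbitrarily small slides achieve (a). Further small slides achieve (b) while preserving (a). ∎

## 3. A point from which to project

We use the following theorem of Cantarella, Kuperberg, Kusner and Sullivan.

**Second hull theorem** [4, Main Theorem]. *For every nontrivial polygonal knot there is a point $p$ such that every plane through $p$ cuts the knot at least four times. A component of the intersection counts once if the knot passes there from one side of the plane to the other, and twice if it returns to the same side.*

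We need an open set of such points, with true sign changes. We obtain it by a variation-diminishing flow, a device going back to Sturm, Pólya and Schoenberg.

**Lemma 2.** *For every nontrivial polygonal knot $P$ there is a nonempty open set $U\subset\mathbb R^3$ such that $V(\ell\circ P)\ge4$ for every nonconstant affine function $\ell$ that vanishes at a point of $U$.*

*Proof.* Let $\sigma$ be the cyclic shift of the vertex sequence, and put $P_t=e^{t(\sigma-1)}P$. Its vertices are
$$v_i(t)=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,v_{i+k}.$$
For $t\ge0$, the polygon $P_t$ is the limit of $\big((1-\frac tk)+\frac tk\sigma\big)^kP$ as $k\to\infty$. For $k>t$, each factor replaces a polygon by an inscribed one. Since lower bounds on $V$ are open conditions,
$$V(\ell\circ P_t)\le V(\ell\circ P)\qquad(t\ge0). \tag{2}$$

Fix $t>0$ so small that $P_t$ is a knot isotopic to $P$. Let $p$ be given by the second hull theorem for $P_t$. Let $\ell$ be nonconstant with $\ell(p)=0$, and put $a_i=\ell(v_i(t))$. The $a_i$ are not all zero, because $P_t$ is not planar. We have
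$$\ell(v_i(t-s))=e^{s}\sum_{k\ge0}\frac{(-s)^k}{k!}\,a_{i+k}.$$
For small $s>0$, each nonzero $a_i$ therefore keeps its sign. The last entry of each maximal run of zeros takes the sign opposite to the entry after it.

So a run of zeros flanked by equal signs produces at least two sign changes. A run flanked by opposite signs produces at least one, as does an edge crossing the plane $\ell=0$ at an interior point. Thus $V(\ell\circ P_{t-s})$ is at least the number of times the plane cuts $P_t$, which is at least 4. By (2), $V(\ell\circ P)\ge4$.

The set of $(q,w)\in\mathbb R^3\times S^2$ with $V\big((w\cdot(v_i-q))_i\big)\ge4$ is open and contains $\{p\}\times S^2$. By compactness it contains $U\times S^2$ for a neighbourhood $U$ of $p$. ∎

Lemma 2 also shows that the second hull of a nontrivial knot of finite total curvature has positive volume, as conjectured in [4, §3].

## 4. Pinched spherical curves have few crossings

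Let $u_1,\dots,u_N\in S^2$, with $N\ge4$, be such that any three are linearly independent. Join consecutive points cyclically by shortest arcs to form a spherical polygon $\Gamma$. Adjacent edges meet only at their common vertex, and no vertex lies on a nonincident edge. Let $X$ be the number of unordered pairs of nonadjacent edges that meet.

**Proposition 3.** *If every great circle that avoids the vertices crosses $\Gamma$ either $2n$ or $2n+2$ times, then $X\le n^2$.*

*Proof.* The great circles $u_i^\perp$ divide $S^2$ into open cells of dimensions 0, 1 and 2. For a function $g$ that is constant on cells, define
$$\int g=\sum_{\text{cells }c}(-1)^{\dim c}g(c).$$
If $W$ is a union of cells, $\int 1_W$ is its compactly supported Euler characteristic. This is 2 for the sphere, 1 for an open disc and 0 for an open annulus.

Let $\alpha$ range over the $N$ vertices and $N$ closed edges of $\Gamma$. Let $x_\alpha(w)$ be 1 if $w\cdot u>0$ for all $u\in\alpha$, and 0 otherwise. Put $y_\alpha(w)=x_\alpha(-w)$, and set
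$$m_+=\sum_\alpha(-1)^{\dim\alpha}x_\alpha,\qquad m_-=\sum_\alpha(-1)^{\dim\alpha}y_\alpha.$$

**Step 1: a formula for $X$.** The set where $x_\alpha=1$ is an open hemisphere or an open lune. Hence $\int x_\alpha=\int y_\alpha=1$ and $\int m_\pm=N-N=0$.

The set where $x_\alpha y_\beta=1$ is an intersection of open hemispheres, so it is empty or an open disc. By the separation theorem, it is nonempty exactly when the origin is not in the convex hull of the vertices of $\alpha$ and the negatives of the vertices of $\beta$. This holds exactly when $\alpha\cap\beta=\emptyset$. Therefore
$$\int m_+m_-=\sum_{\alpha\cap\beta=\emptyset}(-1)^{\dim\alpha+\dim\beta}.$$

The same sum over all ordered pairs is $(N-N)^2=0$. The intersecting ordered pairs consist of $N$ vertex–vertex pairs, $4N$ mixed pairs and $3N+2X$ edge–edge pairs. They contribute $N-4N+3N+2X=2X$. Thus $\int m_+m_-=-2X$, and
$$\int g=2n^2-2X,\qquad\text{where } g=(m_+-n)(m_--n). \tag{3}$$
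It remains to prove $\int g\ge0$.

**Step 2: $g$ takes only the values 0 and 1.** For each $w$, the cyclic sequence $(w\cdot u_i)_i$ has at most two zeros. A *filling* is a sign sequence obtained by assigning signs to those zeros. By independence, every filling is the sign sequence of some nearby $w'$. So every filling has $2n$ or $2n+2$ sign changes.

By definition, $m_+(w)$ counts the indices $i$ with $w\cdot u_i>0\ge w\cdot u_{i+1}$. Hence $2m_+(w)$ is the number of sign changes when all zeros are filled with $-$. Likewise $2m_-(w)$ is the number when all are filled with $+$. Call these the *constant* fillings. It follows that $g(w)\in\{0,1\}$, and that $g(w)=1$ exactly when both constant fillings have $2n+2$ sign changes.

**Step 3: $g$ vanishes on the jump locus.** Define the subcomplex $J=\bigcup_iJ_i$, where
$$J_i=\{w\in S^2:\ w\cdot u_i=0,\ \ (w\cdot u_{i-1})(w\cdot u_{i+1})\ge0\}.$$
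If $w\notin J$, every zero is flanked by opposite nonzero signs, so all fillings have the same number of sign changes. Thus $g$ is locally constant on $S^2\setminus J$.

Suppose $w\in J$ and $g(w)=1$. There are two cases.

- Some zero is flanked by equal nonzero signs. Take the constant filling with that sign, and then reverse the sign at this zero. The result has $2n+4$ sign changes.
- There are two adjacent zeros. Compare the total number of sign changes in the fillings $+-$ and $-+$ with the total in $++$ and $--$. The pair formed by the two zeros contributes 2 to the first total and 0 to the second. Every other consecutive pair contributes equally to both. So one of the fillings $+-$, $-+$ has more than $2n+2$ sign changes.

Both cases contradict Step 2. Hence $g=0$ on $J$, and $g$ is the indicator function of a union of components of $S^2\setminus J$.

**Step 4: these components are discs or annuli.** Let $\pm b_i$ be the unit vectors orthogonal to $u_i$ and $u_{i+1}$. The four distinct points $\pm b_{i-1},\pm b_i$ divide the circle $u_i^\perp$ into four arcs. The set $J_i$ consists of two opposite ones, so it joins each of $\pm b_i$ to one of $\pm b_{i-1}$.

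Every point of $J$ is therefore connected within $J$ to $b_1$ or $-b_1$. So the graph $J$ has at most two components. By Alexander duality, $H_1(S^2\setminus J)$ has rank at most one. Each component of $S^2\setminus J$ is thus an open disc or an open annulus.

Hence $\int g\ge0$, and (3) gives $X\le n^2$. ∎

### Proof of Theorem A

Let $K$ be nontrivial with a representative satisfying $d_0\le6$. This holds if $d[K]\le6$ or $sb[K]\le3$. Choose a polygonal representative $P$ as in Lemma 1, with $d_0(P)\le6$. Let $U$ be the open set from Lemma 2.

Choose $p\in U$ outside every plane spanned by three vertices. Choose it also outside the finitely many quadrics swept out by lines that meet the lines of three pairwise skew edges. Then any three of the vectors $u_i=(v_i-p)/|v_i-p|$ are independent. The radial projection $\Gamma$ of $P$ from $p$ has only transverse double points. With crossings decided by distance from $p$, it is a diagram of $K$ on $S^2$.

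Every plane through $p$ that avoids the vertices crosses $P$ at least four times, since $p\in U$. It crosses at most six times, since $d_0(P)\le6$. Proposition 3 with $n=2$ shows that $\Gamma$ has at most four crossings. The only nontrivial knots with such a diagram are $3_1$ and $4_1$.

Conversely, both of these knots have superbridge index 3 [5, 8]. ∎

## 5. Proof of Theorem B

A *twist region* of a diagram is a maximal chain of bigons placed end to end, or a crossing that lies on no bigon.

We may assume that $K$ is nontrivial. Choose $P$ as in Lemma 1 with $sb(P)\le4$, so that $d_0(P)\le8$. Choose a linear height function that takes distinct values at the vertices. It has at most eight local extrema on $P$. Their heights divide its range into at most seven intervals. Over each interval, $P$ consists of at most eight monotone arcs, which we call *strands*. Write $\alpha(I)$ for the part of a strand $\alpha$ over a subinterval $I$.

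Two facts follow from Lemma 1(a) and $d_0(P)\le8$.

**(i)** For a nonconstant affine function $\ell$, the sign of $\ell$ in $\{+,0,-\}$ is locally constant on $P$ away from at most 11 points. These are at most three vertices and at most eight interior crossing points.

**(ii)** Three strands cannot lie in one plane over an interval of positive length. Otherwise three distinct edges, and hence four vertices, would be coplanar.

**Step 1: three strands rarely overlap.** Fix three strands $\alpha_1,\alpha_2,\alpha_3$ over one of the intervals $[a,b]$. Call a closed interval $I\subset[a,b]$ *full* if the interiors of the convex hulls of the three arcs $\alpha_j(I)$ have a common point. Fullness persists if $I$ is enlarged or its endpoints are slightly moved.

There cannot be four full intervals $I_1,\dots,I_4$, listed in order, with disjoint interiors. If there were, we could choose affinely independent points $p_1,\dots,p_4$, one in each of the four open intersections. Take an affine function $\ell$ with $\ell(p_k)=(-1)^k$. Each arc $\alpha_j(I_k)$ contains a point where $\ell$ has sign $(-1)^k$. So $\ell$ changes sign at least three times on each strand, and at least nine times on $P$. This contradicts $d_0(P)\le8$.

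Put $t_0=a$. While $t_{k-1}<b$, let $t_k\le b$ be maximal such that $[t_{k-1},t_k]$ is not full. Then $t_k>t_{k-1}$, since each strand is initially straight. If $t_7<b$, the intervals $[t_0,t_2]$, $[t_2,t_4]$, $[t_4,t_6]$, $[t_6,t_8]$ would all be full. Hence $[a,b]$ is divided into at most seven intervals that are not full.

**Step 2: separating planes.** Let $I$ be one of these intervals. We choose at most three planes with the following property: over no subinterval of $I$ of positive length do all three strands have the same constant vector of signs with respect to these planes.

If some $\alpha_j(I)$ is planar, take a plane containing it and use (ii).

Otherwise the interiors $G_1,G_2,G_3$ of the three hulls are nonempty open convex sets with empty intersection. Enlarge them one at a time, keeping the intersection empty. If the other two current sets are disjoint, replace $G_j$ by $H_j=\mathbb R^3$. If not, replace $G_j$ by an open half-space $H_j\supset G_j$ that misses their intersection. Take the boundary planes of the half-spaces obtained.

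We have $\alpha_j(I)\subset\overline{H_j}$ for each $j$. A common constant sign vector has no zero entry, by (ii). It would therefore put the strands in $H_1\cap H_2\cap H_3=\emptyset$, which is impossible.

**Step 3: groups of at most two strands.** Carry out Steps 1 and 2 for every triple of strands. Mark the critical heights, all the heights $t_k$, and the heights of the exceptional points in (i) for every chosen plane. The number of marked heights is at most
$$8+7\cdot\binom83\cdot7\cdot(1+3\cdot11)<10^5.$$

Between consecutive marked heights, each strand has constant sign with respect to every chosen plane. Group the strands by their sign vectors. By Step 2, each group has at most two strands. Different groups lie in disjoint convex sets, namely the sets defined by their sign vectors.

**Step 4: the diagram.** Around each marked height take a horizontal slab so thin that it contains no vertex at any other height. In it, $P$ consists of at most 16 segments.

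In each remaining closed slab, the groups have disjoint compact convex hulls. These have disjoint open convex neighbourhoods. We modify each group inside its neighbourhood, preserving heights and fixing endpoints.

A single strand can be straightened by linear interpolation. For a pair, recall that the space of ordered pairs of distinct points in an open convex plane region is homotopy equivalent to a circle, through the direction of their difference. So the pair is determined up to such isotopy by the total angle through which this difference turns. We may therefore replace the pair by four segments that join its endpoints to an arbitrarily small box containing a twisted 2-braid.

Project in a horizontal direction. After a small height-preserving perturbation, and with the boxes small enough, we obtain a regular diagram in which no other arc crosses a box. Each slab contains at most 16 segments and four boxes. There are fewer than $2\cdot10^5$ slabs, so the number of twist regions is at most
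$$2\cdot10^5\left(\binom{16}2+4\right)<10^8.$$

**Step 5: 2-bridge knots.** We use the volume bounds of Lackenby and of Agol and D. Thurston [9]. Let $v_{\rm tet}$ be the volume of the regular ideal tetrahedron. If a hyperbolic knot has a diagram with $t$ twist regions, its volume is at most $10v_{\rm tet}(t-1)$. If the diagram is prime, alternating and twist-reduced, its volume is at least $v_{\rm tet}(t-2)/2$.

Consider the 2-bridge knot with continued fraction $[a_1,\dots,a_k]$, where $k\ge2$, all $a_i\ge1$ and $a_1,a_k\ge2$. Its standard diagram is prime, alternating and twist-reduced, with $k$ twist regions. The knot is hyperbolic [10].

If its superbridge index is at most 4, then Step 4 and the two volume bounds give $(k-2)/2\le10^9$. So for $k\ge10^{10}$ its index is at least 5. It is at most 5 by [2]. ∎

## 6. Proof of Theorem C

For torus knots $K$, the next inequality follows from work of Jin [7], as noted in [5]. We need it for all nontrivial knots.

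**Lemma 4.** *For every nontrivial knot $K$ there is a trefoil $T$, of one handedness or the other, with $sb[K\#T]\le sb[K]+1$.*

*Proof.* Let $\Lambda$ be the polygonal line that comes from infinity along the negative $x$-axis, passes through the vertices
$$(1,0,0),\quad(-1,2,4),\quad(-2,1,-3),\quad(0,-1,1),$$
and leaves in the direction $(0,1,0)$. Its projection to the $xy$-plane has three crossings, at $(-1,0)$, $(0,0)$ and $(0,1)$. They are met in the order $1,2,3,1,2,3$, alternately over and under. So $\Lambda$ is a long trefoil. Its bounded edges have vectors
$$f_1=(-2,2,4),\qquad f_2=(-1,-1,-7),\qquad f_3=(2,-2,4),$$
with sum $(-1,-1,1)$.

Choose $P$ as in Lemma 1 with $sb(P)=sb[K]=s$, and with edge vectors $e_0,e_1,e_2,\dots$. Define $w_0$ by $w_0\cdot e_0=1$ and $w_0\cdot e_1=w_0\cdot e_2=0$. By Lemma 1(b), $w_0\cdot e_i\ne0$ for $i\ne1,2$. So we can fix $\varepsilon>0$ with the following property.

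$(*)$ If $w\cdot e_0=1$ and $|w\cdot e_1|,|w\cdot e_2|<7\varepsilon$, then $w\cdot e_i$ has the sign of $w_0\cdot e_i$ for all $i\ne1,2$.

Let $L$ be the linear isomorphism that sends the standard basis to $e_1,\ e_2,\ -\varepsilon e_0$. For $\eta>0$, the vectors
$$(1+\eta\varepsilon)e_0,\ \ (1+\eta)e_1,\ \ \eta Lf_1,\ \ \eta Lf_2,\ \ \eta Lf_3,\ \ (1+\eta)e_2,\ \ e_3,\ \dots$$
sum to zero. They define a closed polygon $P'$ with the same starting point as $P$.

Take a small fixed ball around the vertex between $e_1$ and $e_2$. For small $\eta$, the polygon $P'$ agrees inside this ball with a translate of $\eta L\Lambda$, and outside it is a small perturbation of $P$. So $P'$ represents $K\#T$ for a trefoil $T$.

Let $w$ be orthogonal to no edge of $P'$. The edge sign sequence of $P'$ arises from that of $P$ by inserting three entries. This adds at most two sign changes, unless the five numbers
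$$w\cdot e_1,\quad w\cdot Lf_1,\quad w\cdot Lf_2,\quad w\cdot Lf_3,\quad w\cdot e_2$$
alternate in sign. In that case it adds four.

Suppose they alternate. Replacing $w$ by $-w$ if necessary, we have $w\cdot e_1>0$, $w\cdot e_2>0$ and
$$0<w\cdot Lf_2=7\varepsilon\,w\cdot e_0-w\cdot e_1-w\cdot e_2.$$
Thus $w\cdot e_0>0$. After scaling so that $w\cdot e_0=1$, the vector $w$ satisfies the hypothesis of $(*)$. So does the vector $w'$ defined by
$$w'\cdot e_0=1,\qquad w'\cdot e_1=-w\cdot e_1,\qquad w'\cdot e_2=w\cdot e_2.$$

On $e_0,e_1,e_2$, the signs are $+++$ for $w$ and $+-+$ for $w'$. On all other edges of $P$ the two vectors give the same signs. Since $w'$ gives at most $2s$ sign changes on $P$, the vector $w$ gives at most $2s-2$.

In every case, then, $w$ gives at most $2s+2$ sign changes on $P'$. Hence $sb(P')\le s+1$. ∎

*Proof of Theorem C.* Fix $n\ge4$. For each odd $q\ge5$, put $K_{q,0}=T_{2,q}$, which has superbridge index 4 [8]. Obtain $K_{q,j+1}$ from $K_{q,j}$ by adding a trefoil as in Lemma 4.

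By Schubert's formula $b[K\#K']=b[K]+b[K']-1$ [13], we have $sb[K_{q,j}]\ge b[K_{q,j}]=j+2$. So the integer sequence $sb[K_{q,j}]$ starts at 4, is unbounded, and increases by at most 1 at each step. It therefore takes the value $n$. Different values of $q$ give different knots, by uniqueness of prime decomposition. ∎
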